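\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\title{Automatic Hankel determinants\\
and continued fractions modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
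\maketitle

\begin{abstract}
We study the Hankel determinants of $p$-automatic sequences modulo $p^e$.
Modulo $p$, such a sequence has an algebraic generating series, and the
automaticity of the determinants depends on its degree. In degree at most
two, the determinants form a $p$-automatic array in the shift and the order.
In degree three, they form a $p$-automatic sequence for every fixed shift.
In degree four, both conclusions can fail, already over $\F_3$ and in every
base. The positive results hold for all $e$, and more generally for
solutions of suitable first-order Mahler equations over finite rings.
They cover the Thue--Morse determinants modulo every power of $2$ and the
paperfolding determinants modulo every integer. We also prove that a
Stieltjes continued fraction whose coefficients are units modulo $p^e$ and
ultimately periodic modulo $p$ has a $p$-automatic expansion if and only if
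its coefficients are $p$-automatic. The proofs solve the problem over the
residue field, lift the solution by a coding, and show that the
remaining corrections are automatic.
\end{abstract}

\section{Introduction and statements}\label{sec:intro}

A sequence $a=(a_i)_{i\ge0}$ in a commutative ring has Hankel determinants
\[
 H_a(k,n)=\det(a_{k+i+j})_{0\le i,j<n},\qquad H_a(k,0)=1,
\]
indexed by the shift $k$ and the order $n$. Up to signs and a change of
indices, this array is the number wall of $a$. We ask when a finite
automaton computing $a$ can be replaced by one computing $H_a$.
The determinant involves an unbounded number of terms, so the usual closure
properties of automatic sequences do not answer the question.

Allouche, Peyri\`ere, Wen and Wen \cite{APWW} prove that the array of the
Thue--Morse sequence is $2$-automatic modulo $2$. Wen and Wu \cite{WW}
treat the Cantor sequence modulo $3$. Han \cite{Han} proves that the Hankel
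determinants of a quadratic series over $\F_p$ are ultimately periodic in
the order. Hu and Han \cite{HuHan} ask for similar results on algebraic
series in general, and prove automaticity modulo $2$ for one family.
The two-dimensional question also arises in Diophantine approximation.
Adiceam, Nesharim and Lunnon \cite{ANL} disprove the $t$-adic Littlewood
conjecture over $\F_3$ by finding, with a computer, a substitution that
generates the paperfolding wall. Garrett and Robertson \cite{GR} do this
for further primes and sequences. Robertson and Soffer Aranov \cite{RS}
prove automaticity of the zero pattern for the $p$-Cantor sequences.
Each of these automaticity results concerns particular sequences and a
prime modulus.

We answer the question of Hu and Han in terms of the algebraic degree, for
all prime powers. Corollary~\ref{cor:degree} gives automaticity of the
whole array in degree at most two, and of each fixed shift in degree three.
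Only the reduction modulo $p$ is restricted. The higher $p$-adic digits of
the sequence may be arbitrary automatic sequences.
Theorem~\ref{thm:obstruction} shows that degree three is the exact limit
for a fixed shift. In particular, an automatic sequence need not have an
automatic number wall.

Han and Hu \cite{HanHu} raise the converse problem of expanding a
Stieltjes continued fraction with automatic coefficients. They prove
automaticity modulo $4$ for the Thue--Morse and period-doubling signs.
Wu \cite{Wu} adds the paperfolding and Rudin--Shapiro signs, again
modulo $4$. Theorem~\ref{thm:fractions} gives the conclusion for every
$2$-automatic sequence of signs and every power of $2$, and proves a converse.

The method comes from Dumitru and Prunescu \cite[Sections~5.2 and~6]{DP}.
They solve a recurrence in a quotient and lift the solution by choosing
representatives. The error made by this choice is a pointwise function of
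automatic arrays, so it can serve as automatic data at the next level.
We apply this to the Gaussian elimination of a Hankel matrix. The lifted
elimination leaves an automatic error with nilpotent entries, and only
boundedly many of these entries occur in a nonzero term of the determinant.
For continued fractions we also use their theorem on recurrences with a
negative predecessor coordinate.

Over the residue field we need an automaton for the Pad\'e denominators.
Its construction uses Cartier operators on spaces of bounded degree, as in
\cite{RY} and \cite[Section~3]{DP}. The propagation of rational
approximations by a Frobenius equation goes back to Mills and Robbins
\cite{MR} and de Mathan \cite{dM}. Monsky and Teixeira \cite{MT} use a
related finiteness argument for ideals in two variables. The obstruction
is a short deduction from a continued fraction of Buck and Robbins
\cite{BR} and Cobham's argument on gaps \cite{Cobham}.

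Fix a base $\ell\ge2$ and put $\N=\{0,1,\ldots\}$. A finite-valued array on
$\N^d$ is \emph{$\ell$-automatic} if a finite automaton computes it from
the base-$\ell$ digits of the $d$ indices, read in parallel. A power series
is automatic if its coefficient sequence is. By Christol's theorem
\cite{CKMR}, a series over $\F_p$ is $p$-automatic if and only if it is
algebraic over $\F_p(x)$. Write $\varphi f=f(x^\ell)$.

\begin{definition}\label{def:types}
Let $K$ be a finite field of characteristic $p$. A series $f\in K[[x]]$ has
\emph{Riccati type} if $p\mid\ell$ and
\begin{equation}\label{eq:mahler}
 f\,(g_3\varphi f+g_4)=g_1\varphi f+g_2,\qquad
 g_i\in K(x),\quad g_1g_4\ne g_2g_3.
\end{equation}
It has \emph{linear type} if \eqref{eq:mahler} holds with $g_3=0$ and
$g_4=1$, and either $p\mid\ell$ or $g_1\in K$.
\end{definition}

\begin{theorem}[Mahler equations]\label{thm:main}
Let $R$ be a finite commutative ring and let $a:\N\to R$ be
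$\ell$-automatic. Consider the reductions of $\sum_ia_ix^i$ modulo the
maximal ideals of $R$.
\begin{enumerate}
\item[(i)] If all of them have linear type, then $(k,n)\mapsto H_a(k,n)$
is $\ell$-automatic.
\item[(ii)] If each has linear or Riccati type, then $n\mapsto H_a(k,n)$
is $\ell$-automatic for every fixed $k$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Degrees at most three]\label{cor:degree}
Let $a:\N\to\Z/p^e\Z$ be $p$-automatic, and let $d$ be the degree over
$\F_p(x)$ of its generating series modulo $p$. If $d\le2$, the array $H_a$
is $p$-automatic. If $d=3$, the sequence $n\mapsto H_a(k,n)$ is
$p$-automatic for every $k$.
\end{corollary}
\begin{proof}
Take $\ell=p$ and let $f$ be the reduction, so that $\varphi f=f^p$.
A rational $f$ has linear type with $g_1=1$. If $f$ is irrational, so is
$\varphi f$. For $d=2$ we can therefore write $\varphi f=c_1f+c_2$ with
rational $c_i$ and $c_1\ne0$, which gives linear type.
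For $d=3$, the elements $1,f,\varphi f,f\varphi f$ are linearly dependent
over $\F_p(x)$. This gives the equation in \eqref{eq:mahler} with
coefficients not all zero. If $g_1g_4=g_2g_3$, that equation factors into
an affine expression in $f$ and one in $\varphi f$, contrary to
irrationality. Thus $f$ has Riccati type.
\end{proof}

\begin{theorem}[Degree four]\label{thm:obstruction}
Let $f=\sum_ia_ix^i\in\F_3[[x]]$ be the solution of $f=1+x^2f^2+x^4f^4$.
The sequence $a$ is $3$-automatic, but $n\mapsto H_a(0,n)$ is not automatic
in any base.
\end{theorem}

\begin{theorem}[Continued fractions]\label{thm:fractions}
Let $(s_j)_{j\ge1}$ be a sequence in $\Z/p^e\Z$ that is ultimately periodic
modulo $p$, and put
\[
 S(x)=\cfrac1{1-\cfrac{s_1x}{1-\cfrac{s_2x}{1-\cdots}}}.
\]
If $(s_j)$ is $p$-automatic, so is $S$. If all $s_j$ are units, the
converse also holds.
\end{theorem}

Every sequence of signs is constant modulo $2$. Hence a sequence
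$s_j\in\{1,-1\}$ is $2$-automatic if and only if $S$ is $2$-automatic
modulo $4$, and in that case $S$ is $2$-automatic modulo every power of $2$.

\section{Automatic arrays and elementary constructions}\label{sec:elementary}

We collect the operations on automatic arrays used below. We then recall
how the polynomials attached to a Hankel matrix reduce it to a matrix
with at most one nonzero entry in each row and column.

\subsection{Closure operations}

\begin{lemma}[Closure operations]\label{lem:closure}
The following statements hold in a fixed base $\ell$.
\begin{enumerate}
\item[(a)] Tuples of automatic arrays, and their images under maps of
finite sets, are automatic. So is every relation on $\N$ that is
first-order definable from addition and the values of automatic arrays.
\item[(b)] If $u(z,y)$ is automatic with values in a finite commutative
monoid, where $y\in\N^s$, then $(N,z)\mapsto\sum_{y\in[0,N]^s}u(z,y)$ is
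automatic.
\item[(c)] If $\gamma$ is automatic, $J$ is finite-valued, and
$J(z)=\Phi(\gamma(z),J(\lfloor z/\ell\rfloor))$ for all $z\in\N^d$ and a
fixed map $\Phi$, then $J$ is automatic.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the product construction together with the B\"uchi--Bruy\`ere
theorem \cite{BHMV}. Part (b) is a standard counting argument, compare
\cite{CRS}. Replace $u$ by the neutral element when $y\notin[0,N]^s$, and
take an automaton for the resulting array in $(N,z,y)$. After reading $j$
digits of $(N,z)$, record for each state the number of words $y$ of length
$j$ that lead to it. Identify two counts $m,m'$ when $mw=m'w$ for every
$w$ in the monoid. There are finitely many classes, and the next counts
are sums of the previous ones. The final counts determine the sum.

For (c), read the most significant digits first. Store the state of an
automaton for $\gamma$ and the value of $J$ at the prefix read so far,
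starting with $J(0)$. The given relation updates the second component.
\end{proof}

By (a), we may substitute definable functions into automatic arrays. We
call the sums in (b) \emph{bounded sums}. They may be restricted to definable
sets, and they include products in a finite commutative ring.

\subsection{Normal indices and triangular reduction}

Let $(c_i)$ be a sequence in a field $K$. Define a bilinear form on $K[t]$
by $\ip{t^i}{t^j}=c_{i+j}$, and put $\mathsf H_n=(c_{i+j})_{i,j<n}$.
An index $n$ is \emph{normal} if $\mathsf H_n$ is invertible. The index $0$
is normal. For normal $n$, let $Q_n$ be the unique monic polynomial of
degree $n$ orthogonal to $1,\ldots,t^{n-1}$. The next three lemmas are
classical, see \cite{HR}. We include their short proofs.

\begin{lemma}\label{lem:next}
Let $\nu$ be normal, and let $\mu$ be the least $i$ with
$\ip{Q_\nu}{t^i}\ne0$. If $\mu$ exists, the next normal index is $\mu+1$.
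Otherwise $\nu$ is the last normal index.
\end{lemma}
\begin{proof}
For $\nu<n\le\mu$, the polynomial $Q_\nu$ gives a kernel vector of
$\mathsf H_n$. If $\mu$ is finite, pair the basis
$1,\ldots,t^{\nu-1},Q_\nu,\ldots,t^{\mu-\nu}Q_\nu$ with $1,\ldots,t^\mu$.
The value $\ip{t^jQ_\nu}{t^i}$ is zero for $i+j<\mu$ and nonzero for
$i+j=\mu$. The resulting matrix is block triangular. Its diagonal blocks
are $\mathsf H_\nu$ and an anti-triangular matrix with nonzero antidiagonal.
\end{proof}

\begin{lemma}[B\'ezoutian formula]\label{lem:inverse}
Let $\nu<n$ be consecutive normal indices. Write $Q_n=\sum q_it^i$ and
$Z=Q_\nu/\ip{Q_\nu}{t^{n-1}}=\sum z_it^i$. Then
\[
 (\mathsf H_n^{-1})_{ij}
 =\sum_{h=0}^j(q_{i+1+h}z_{j-h}-z_{i+1+h}q_{j-h}).
\]
\end{lemma}
\begin{proof}
The right side is the coefficient of $s^it^j$ in
$\mathcal K=(Q_n(s)Z(t)-Z(s)Q_n(t))/(s-t)$, which has degree less than $n$
in each variable. Put $\kappa_m(s)=\ip{\mathcal K}{t^m}$, pairing in $t$.
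By Lemma~\ref{lem:next}, $s\kappa_m-\kappa_{m+1}$ is zero for $m<n-1$ and
equals $Q_n(s)$ for $m=n-1$. All $\kappa_m$ have degree less than $n$.
Hence $\kappa_0$ is constant, and it equals $1$ because $Q_n$ is monic.
Thus $\kappa_m=s^m$ for $m<n$, as required.
\end{proof}

The normal indices divide $\N$ into \emph{blocks} $[\nu,\nu')$, of which
the last may be infinite. For $i$ in such a block, let $L_i$ be the unique
polynomial that differs from $t^i$ in degrees less than $\nu$ and is
orthogonal to $1,\ldots,t^{\nu-1}$. For $j$ in a finite block, put
$j^*=\nu+\nu'-1-j$. Let $V_j$ be the polynomial whose coefficient vector is
column $j^*$ of $\mathsf H_{\nu'}^{-1}$, and let $U_j$ be its monic
multiple. In an infinite block, put $U_j=t^{j-\nu}Q_\nu$.

\begin{lemma}[Triangular reduction]\label{lem:reduction}
The polynomials $L_i$ and $U_j$ are monic of degrees $i$ and $j$. The value
$\ip{L_i}{U_j}$ vanishes unless $j$ lies in a finite block and $i=j^*$.
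\end{lemma}
\begin{proof}
In an infinite block, $U_j$ is orthogonal to every polynomial by
Lemma~\ref{lem:next}. Let $j$ lie in a finite block $[\nu,\nu')$.
The first monomial not orthogonal to $t^hQ_\nu$ is $t^{\nu'-1-h}$, for
$0\le h<\nu'-\nu$. Triangular elimination therefore gives a combination of
$Q_\nu,\ldots,t^{j-\nu}Q_\nu$, with nonzero last coefficient, whose pairing
with $t^i$ is $\delta_{i,j^*}$ for $i<\nu'$. This combination is $V_j$, so
$\deg V_j=j$. For $i<\nu'$, the value $\ip{L_i}{V_j}$ is the coefficient of
$t^{j^*}$ in $L_i$, which is $\delta_{i,j^*}$. For $i\ge\nu'$, the
polynomial $L_i$ is orthogonal to all polynomials of degree less than $\nu'$.
\end{proof}

\section{The finite-field case}\label{sec:field}

Throughout this section, $f=\sum_ia_ix^i\in K[[x]]$ has linear or Riccati
type. In the linear case put $k_0=\infty$. Otherwise fix $k_0\in\N$.
Let $Q_{k,n}$ be the polynomial $Q_n$ of the shifted sequence
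$c_i=a_{k+i}$. Define
\begin{equation}\label{eq:q}
 q(k,n,i)=
 \begin{cases}
 [t^i]Q_{k,n},&k\le k_0\text{ and $n$ is normal for the shift $k$},\\
 0,&\text{otherwise}.
 \end{cases}
\end{equation}

\begin{proposition}[Pad\'e denominators]\label{prop:pade}
The array $q$ is $\ell$-automatic.
\end{proposition}

The Mahler equation splits a Pad\'e problem into $\ell$ problems whose
parameters are divided by $\ell$. Their solutions must match in a bounded
amount of data. The possible values of these data will be the states.

\subsection{Cartier operators and bounded denominators}

For $0\le r<\ell$, the Cartier operator
$\Lambda_r(\sum c_ix^i)=\sum c_{\ell i+r}x^i$ acts on $K((x))$ and on
$K((1/x))$. It satisfies
\[
 h=\sum_{r<\ell}x^r\varphi(\Lambda_rh),\qquad
 \Lambda_r(h\,\varphi h')=h'\Lambda_rh.
\]
Both actions preserve $K(x)$ and agree there, because
$1,\ldots,x^{\ell-1}$ is a basis of $K(x)$ over $\varphi K(x)$.
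Write $\deg$ for the largest exponent in $K((1/x))$ and $\ord$ for the
smallest in $K((x))$. Then $\deg\Lambda_rh\le(\deg h)/\ell$ and
$\ord\Lambda_rh\ge(\ord h-r)/\ell$. Operators act on vectors entrywise,
and the degree of a vector or matrix is the largest degree of an entry.

For a row vector $v=(A,B)\in K(x)^2$, put
\[
 \lambda(v)=Bf-A,\qquad
 M=\begin{pmatrix}g_4&-g_3\\-g_2&g_1\end{pmatrix},\qquad
 u=g_3\varphi f+g_4,\qquad T_rv=\Lambda_r(vM).
\]
The matrix $M$ is invertible, so $v\mapsto(T_0v,\ldots,T_{\ell-1}v)$ is a
bijection from $K(x)^2$ onto $(K(x)^2)^\ell$. Also $u\ne0$, since otherwise
\eqref{eq:mahler} would give $\det M=0$. If $vM=(A',B')$, then
\eqref{eq:mahler} gives $u\lambda(v)=B'\varphi f-A'$. Therefore
\begin{equation}\label{eq:remainder}
 \lambda(T_rv)=\Lambda_r(u\lambda(v)).
\end{equation}

\begin{lemma}\label{lem:lattices}
There are $K[x]$-modules $\Gamma^-\subset K[x]^2\subset\Gamma^+\subset K(x)^2$,
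with $\Gamma^+/\Gamma^-$ finite, such that $T_r\Gamma^+\subset\Gamma^+$ for
all $r$, and $v\in\Gamma^-$ whenever all $T_rv$ belong to $\Gamma^-$.
\end{lemma}
\begin{proof}
Choose $P=(x^{p^b}-x)^c$ such that $PM$ and $PM^{-1}$ have polynomial
entries. The polynomial $x^{p^b}-x$ divides $x^{jp^b}-x^j$ for every $j$.
Hence $P$ divides $\varphi P$, and $P^2$ divides $\varphi P$ if $p\mid\ell$.
For $\epsilon\in\{-1,0,1\}$, a rational function lies in
$(\varphi P)^\epsilon K[x]$ exactly when all its Cartier images lie in
$P^\epsilon K[x]$.

If $p\mid\ell$, take $\Gamma^\pm=P^{\mp1}K[x]^2$. The assertions follow from
\[
 P^{-1}K[x]^2M\subset(\varphi P)^{-1}K[x]^2,\qquad
 (\varphi P)K[x]^2M^{-1}\subset PK[x]^2.
\]
Otherwise $vM=(A-g_2B,\,g_1B)$ with $g_1\in K^\times$. Take
$\Gamma^+=P^{-1}K[x]\times K[x]$ and $\Gamma^-=K[x]\times PK[x]$.
Then $\Gamma^+M\subset(\varphi P)^{-1}K[x]\times K[x]$ and
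$(K[x]\times(\varphi P)K[x])M^{-1}\subset\Gamma^-$, which gives the
assertions in this case.
\end{proof}

\subsection{Finite states for the Pad\'e conditions}

Let $\cD$ be the set of $\tau=(m,n,N)\in\N^3$ with $0\le m-n\le k_0$.
For $\tau\in\cD$, the Pad\'e space is
\[
 W_\tau=\{(A,B)\in K[x]^2:\deg A<m,\ \deg B\le n,\ \ord(Bf-A)\ge N\}.
\]
Write $\tau=\ell\tau'+\rho$ with $0\le\rho_i<\ell$. Then $\tau'\in\cD$.
To compare different values of $\tau$, put $D_\tau=\diag(x^{-m},x^{-n})$ and
\[
 \iota_\tau(v)=\bigl(v,\ vD_\tau,\ x^{-N}\lambda(v)\bigr)
 \in\mathcal A:=K(x)^2\times K((1/x))^2\times K((x)).
\]
In the second component, $M$ is replaced by
\begin{equation}\label{eq:Mtau}
 M_\tau=D_\tau^{-1}M\varphi(D_{\tau'})=
 \begin{pmatrix}
 g_4x^{\rho_1}&-g_3x^{m-n+\rho_2}\\
 -g_2x^{n-m+\rho_1}&g_1x^{\rho_2}
 \end{pmatrix}.
\end{equation}
Define a $K$-linear bijection $\Theta_\tau:\mathcal A\to\mathcal A^\ell$ by
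\[
 \Theta_\tau(v,y,z)=
 \bigl(T_rv,\ \Lambda_r(yM_\tau),\ \Lambda_r(x^{\rho_3}uz)\bigr)_{0\le r<\ell}.
\]
Equations \eqref{eq:remainder} and \eqref{eq:Mtau} give
\begin{equation}\label{eq:commute}
 \Theta_\tau(\iota_\tau v)=(\iota_{\tau'}T_rv)_{0\le r<\ell}.
\end{equation}

The entries of $M_\tau$ have degrees bounded above on $\cD$, because either
$m-n$ is bounded or $g_3=0$. Its determinant is $x^{\rho_1+\rho_2}\det M$.
We can thus choose an integer $C_0\ge0$ bounding the degrees of $M^{-1}$,
$M_\tau$ and $M_\tau^{-1}$, and the numbers $|\ord(x^{\rho_3}u)|$.
Put $C=C_0+\ell$ and
\begin{align*}
 \cU^+&=\{(v,y,z):v\in\Gamma^+,\ \deg y\le C,\ \ord z\ge-C\},\\
 \cU^-&=\{(v,y,z):v\in\Gamma^-,\ \deg y<-C,\ \ord z>C\}.
\end{align*}
The quotient $F=\cU^+/\cU^-$ is a finite vector space.

\begin{lemma}\label{lem:trap}
For $\tau\in\cD$, we have $\Theta_\tau(\cU^+)\subset(\cU^+)^\ell$ and
$\Theta_\tau^{-1}((\cU^-)^\ell)\subset\cU^-$.
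\end{lemma}
\begin{proof}
Lemma~\ref{lem:lattices} treats the first component. Starting in $\cU^+$,
the other two components of an image have degree at most
$(C+C_0)/\ell\le C$ and order at least $-(C+C_0+\ell-1)/\ell\ge-C$.
In the other direction, we recover them by
\[
 y=\sum_rx^r\varphi(y_r)M_\tau^{-1},\qquad
 z=(x^{\rho_3}u)^{-1}\sum_rx^r\varphi(z_r).
\]
Starting in $(\cU^-)^\ell$, this gives
$\deg y\le\ell-1-\ell(C+1)+C_0<-C$ and $\ord z\ge\ell(C+1)-C_0>C$.
\end{proof}

Let $E_\tau=\{v\in K(x)^2:\iota_\tau v\in\cU^+\}$. For $v\in E_\tau$, write
$j_\tau(v)\in F$ for the class of $\iota_\tau v$. Let
$\cR_\tau\subset F\times F^\ell$ be the set of classes of the pairs
$(\xi,\Theta_\tau\xi)$ with $\xi\in\cU^+$.

\begin{lemma}[The matching relation]\label{lem:match}
Let $\tau\in\cD$, $v\in K(x)^2$ and $j\in F$. The following are equivalent:
\begin{enumerate}
\item[(a)] $v\in E_\tau$ and $j_\tau(v)=j$;
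\item[(b)] all $T_rv$ belong to $E_{\tau'}$, and
$(j,(j_{\tau'}(T_rv))_r)\in\cR_\tau$.
\end{enumerate}
There is a constant $s_0$ such that $\cR_\tau$ depends only on $\rho$ and
$\min(m-n,s_0)$.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:commute} and Lemma~\ref{lem:trap} show that (a) implies
(b). If (b) holds, there is $\xi\in\cU^+$ of class $j$ with
$\Theta_\tau(\iota_\tau v-\xi)\in(\cU^-)^\ell$. Lemma~\ref{lem:trap} gives
$\iota_\tau v-\xi\in\cU^-$, which is (a).

The map $\Theta_\tau$ depends only on $\rho$ and $m-n$. If $k_0$ is finite,
take $s_0=k_0$. Otherwise $g_3=0$, and only the lower left entry of
\eqref{eq:Mtau} involves $m-n$. When $m-n$ is large and $\deg y\le C$, its
contribution to $yM_\tau$ has degree less than $-\ell C$. The Cartier images
of that contribution have degree less than $-C$, so they do not affect
$\cR_\tau$.
\end{proof}

\subsection{Reading the coefficients}

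The class $j_\tau(v)$ decides whether a vector $v\in E_\tau$ belongs to
$W_\tau$. Indeed, $W_\tau$ is the inverse image under $\iota_\tau$ of a fixed
subspace lying between $\cU^-$ and $\cU^+$. It remains to follow one
coefficient of $B$ through the construction.

\begin{proof}[Proof of Proposition~\ref{prop:pade}]
\textit{A finite set of test vectors.}
Let $\cG$ be the set of column vectors $g\in K(x)^2$ with $\deg g\le C$ and
$\Gamma^-g\subset K[x]$. It is finite, since its elements have bounded
degrees and denominators. It contains $(0,1)^{\mathsf T}$.
We claim that it is stable under
\[
 g\longmapsto g_{r,h}=\Lambda_r(x^hM^{-1}g),\qquad 0\le r,h<\ell.
\]
The new degree is at most $(\ell-1+C_0+C)/\ell\le C$. For $w\in\Gamma^-$,
the vector $v=x^h\varphi(w)M^{-1}$ has $T_hv=w$ and $T_{h'}v=0$ for
$h'\ne h$. It therefore belongs to $\Gamma^-$, and
$wg_{r,h}=\Lambda_r(vg)$ is a polynomial. This proves the claim.

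For $i\in\N$, define $c_i(v):\cG\to K$ by $c_i(v)(g)=[x^i](vg)$, using the
expansion at $0$. Since $v=\sum_hx^h\varphi(T_hv)M^{-1}$, we have
\begin{equation}\label{eq:coefficient}
 c_{\ell i'+r}(v)(g)=\sum_{h<\ell}c_{i'}(T_hv)(g_{r,h}).
\end{equation}

\textit{The automaton.}
For $\tau\in\cD$ and $i\in\N$, put
\[
 J(\tau,i)=\{(j_\tau(v),c_0(v),c_i(v)):v\in E_\tau\}
 \subset F\times K^{\cG}\times K^{\cG}.
\]
Give $J$ a dummy value for $\tau\notin\cD$. Every tuple in
$E_{\tau'}^{\,\ell}$ has the form $(T_hv)_h$ for a unique $v$.
By Lemma~\ref{lem:match} and \eqref{eq:coefficient}, the set $J(\tau,i)$ is
therefore obtained as follows. Choose $\ell$ elements of
$J(\tau',\lfloor i/\ell\rfloor)$ and an element $j\in F$ related to their
first components by $\cR_\tau$. Then compute the other two components by
\eqref{eq:coefficient}. This rule depends only on the last digits of
$(\tau,i)$ and on $\min(m-n,s_0)$. Lemma~\ref{lem:closure}(c) shows that
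$J$ is automatic.

\textit{The outputs.}
Take $\tau=(k+n,n,k+2n)$ with $k\le k_0$, and write $B=\sum_iB_ix^i$.
The set $J(\tau,i)$ determines
\[
 \Xi(k,n,i)=\{(B_0,B_i):(A,B)\in W_\tau\},
\]
so $\Xi$ is automatic. For $\deg B\le n$, put $Q(t)=t^nB(1/t)$. Then
$[x^{k+n+i}](Bf)=\ip Q{t^i}$ for the form with shift $k$. Thus $W_\tau$
corresponds to the polynomials $Q$ of degree at most $n$ orthogonal to
$1,\ldots,t^{n-1}$. The index $n$ is normal exactly when no $\Xi(k,n,i)$
contains a pair $(0,c)$ with $c\ne0$. In that case, for $i\le n$, the value
$q(k,n,i)$ is the unique $c$ with $(1,c)\in\Xi(k,n,n-i)$. These conditions
are first-order, so Lemma~\ref{lem:closure}(a) finishes the proof.
\end{proof}

\section{Lifting to prime powers}\label{sec:lifting}

We now pass from the residue field to a finite local ring, such as
$\Z/p^e\Z$. Determinants that vanish in the residue field may be nonzero
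in the ring, so we avoid dividing by them. The following theorem uses no
functional equation.

\begin{theorem}[Lifting of Hankel determinants]\label{thm:lifting}
Let $R$ be a finite commutative local ring with residue field $K$, and let
$a:\N\to R$ be $\ell$-automatic. Fix $k_0\in\N\cup\{\infty\}$, and suppose
that the array \eqref{eq:q} of the reduced sequence is $\ell$-automatic.
Then the array equal to $H_a(k,n)$ for $k\le k_0$, and to zero otherwise,
is $\ell$-automatic.
\end{theorem}
\begin{proof}
Let $\fm$ be the maximal ideal, with $\fm^e=0$. All arrays below have the
additional index $k\le k_0$, which we omit from the notation.

\textit{The reduction over $K$ is automatic.}
The index $n$ is normal exactly when $q(k,n,n)=1$. The endpoints of the
block containing a given index are therefore definable, as is the
finiteness of that block. Lemma~\ref{lem:inverse} expresses
$(\mathsf H_n^{-1})_{ij}$, for normal $n$, by bounded sums of automatic
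arrays. It is thus automatic in $(k,n,i,j)$. For $i$ in the block starting
at $\nu$,
\[
 L_i=t^i-\sum_{h,h'<\nu}(\mathsf H_\nu^{-1})_{hh'}\,\bar a_{k+h'+i}\,t^h.
\]
The coefficients of $U_j$ are quotients of two entries of
$\mathsf H_{\nu'}^{-1}$ in a finite block, and values of $q$ in an infinite
block. By Lemma~\ref{lem:closure}, both $[t^h]L_i$ and $[t^h]U_j$ are
automatic arrays.

\textit{Choosing representatives.}
Take a section $\sigma:K\to R$ with $\sigma(0)=0$ and $\sigma(1)=1$, and put
\[
 G_{ij}=\sum_{h\le i}\ \sum_{h'\le j}
 \sigma([t^h]L_i)\;a_{k+h+h'}\;\sigma([t^{h'}]U_j).
\]
This is again an automatic array. Since $L_i$ and $U_j$ are monic of degrees
$i$ and $j$, the matrix $(G_{ij})_{i,j<n}$ is the Hankel matrix multiplied on
both sides by unitriangular matrices. Its determinant is $H_a(k,n)$.

By Lemma~\ref{lem:reduction}, each row and each column of $G$ contains at
most one unit. Write $G=\Pi+\Delta$, where $\Pi$ retains the unit entries
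and is zero elsewhere. Both summands are automatic, and $\Delta$ has entries
in $\fm$.

\textit{Expanding in the error.}
Minors of $\Delta$ of order at least $e$ vanish. Multilinearity and Laplace
expansion give
\begin{equation}\label{eq:laplace}
 H_a(k,n)=\sum_{h<e}\ \sum_{|I|=|J|=h}
 (-1)^{\sum I+\sum J}\det\Delta_{I,J}\,\det\Pi_{I^c,J^c}.
\end{equation}
Here $I,J\subset\{0,\ldots,n-1\}$, and complements are taken in that set.
Fix $h$, and regard the elements of $I$ and $J$, in increasing order, as
$2h$ further indices. The sign and $\det\Delta_{I,J}$ are automatic in these
indices, because $h$ is fixed.

The last minor is zero unless every row in $I^c$ has a unit in a column of
$J^c$. This condition is first-order. When it holds, the units define a
bijection from $I^c$ to $J^c$. The minor is their product, multiplied by
$-1$ for every pair of units in positions $(i,j)$ and $(i',j')$ with $i<i'$
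and $j>j'$. Both factors are bounded products in $R$. Hence each summand in
\eqref{eq:laplace} is automatic, and Lemma~\ref{lem:closure}(b) applies to
the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A finite commutative ring is a product of local rings, and determinants are
computed in each factor. In every factor, apply Proposition~\ref{prop:pade}
and Theorem~\ref{thm:lifting}, with $k_0=\infty$ for (i) and $k_0=k$ for (ii).
The tuple of the resulting arrays is automatic.
\end{proof}

\section{Continued fractions with automatic coefficients}\label{sec:fractions}

The coefficients of a Stieltjes fraction count weighted paths on a
half-line. Their recurrence has variable coefficients and one negative
predecessor coordinate. We move the variable part into an additional term
and use the following special case of \cite[Theorem~1.2]{DP}. Its proof
there rests on algebraic Weierstrass division.

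\begin{theorem}[Dumitru--Prunescu]\label{thm:DP}
Let $V$ be a finite abelian $p$-group with endomorphisms $A_{-1},A_0,A_1$,
and let $w:\N^2\to V$ be $p$-automatic. Suppose that $y:\N^2\to V$ is
$p$-automatic on both axes and satisfies
\[
 y(n,h)=\sum_{j=-1}^1A_j\,y(n-1,h+j)+w(n,h)\qquad(n,h\ge1).
\]
Then $y$ is $p$-automatic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:fractions}]
\textit{Coefficients that are periodic modulo $p$.}
Suppose that $(s_j)$ is $p$-automatic and purely periodic modulo $p$, with
period $T$. Put $\mu(n,j)=0$ for $j<0$. For $j\ge0$, put
$\mu(0,j)=\delta_{j,0}$ and
\[
 \mu(n,j)=\mu(n-1,j-1)+s_{j+1}\,\mu(n-1,j+1)\qquad(n\ge1).
\]
Then $S=\sum_n\mu(2n,0)x^n$ by the path expansion of a continued fraction
\cite{Flajolet}. We prove by induction on $e$ that $\mu$ is automatic on
$\N^2$.

Let $\tilde s_j\in\{0,\ldots,p-1\}$ represent $s_j$ modulo $p$. The array
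\[
 \omega(n,j)=(s_{j+1}-\tilde s_{j+1})\,\mu(n-1,j+1)
\]
vanishes for $e=1$. For $e>1$, its first factor is an automatic multiple of
$p$, so its second factor is needed only modulo $p^{e-1}$. The induction
hypothesis makes $\omega$ automatic for $n\ge1$. Group the heights by putting
\[
 y(n,h)=\bigl(\mu(n,(h-1)T+r)\bigr)_{0\le r<T}\in(\Z/p^e\Z)^T.
\]
Since $\tilde s$ has period $T$, this array satisfies a recurrence as in
Theorem~\ref{thm:DP}, with $w$ formed from $\omega$. It vanishes for $h=0$
and has finite support on $n=0$. Thus $y$, $\mu$ and $S$ are automatic.

\textit{An initial segment.}
In the ultimately periodic case, the preceding argument applies to a tail
of the fraction. We recover $S$ by finitely many steps
$S'\mapsto1/(1-s_jxS')$. It suffices to show that $1/g$ is automatic when
$g$ is automatic and $g(0)=1$. Modulo $p$ this follows from Christol's
theorem. Let $g'$ be the lift of that reciprocal by representatives, and
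put $z=1-gg'$. Then $z^e=0$ and $1/g=g'(1+z+\cdots+z^{e-1})$. Products of
automatic series are automatic, because their coefficients are bounded sums.

\textit{The converse.}
Suppose that the $s_j$ are units and that $S=\sum a_ix^i$ is automatic.
Modulo $p$, a tail of the fraction is fixed by a M\"obius transformation
over $\F_p(x)$. This transformation contracts $\F_p[[x]]$, so it is not the
identity. The tail, and hence the reduction of $S$, has degree at most two.
By Corollary~\ref{cor:degree}, the array $H_a$ is automatic. The classical
identities \cite[Section~5.4]{Kratt}
\[
 H_a(0,n+1)=s_1\cdots s_{2n}\,H_a(0,n),\qquad
 H_a(1,n+1)=s_1\cdots s_{2n+1}\,H_a(1,n)
\]
show that these determinants are units and that the products
$s_1\cdots s_j$ form an automatic sequence. The quotients of consecutive
products are the $s_j$.
\end{proof}

\section{A quartic obstruction}\label{sec:obstruction}

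Let $f$ be the series of Theorem~\ref{thm:obstruction}. Then
$\alpha=t^{-1}f(1/t)$ is the root in $t^{-1}\F_3[[1/t]]$ of
$\alpha^4+\alpha^2-t\alpha+1=0$. Its continued fraction was conjectured in
\cite{MR} and determined by Buck and Robbins \cite{BR}. Define finite words
of polynomials by
\[
 \Omega_0=\varnothing,\qquad \Omega_1=(t),\qquad
 \Omega_j=(\Omega_{j-1},\,-t,\,\Omega_{j-2}^{(3)},\,-t,\,\Omega_{j-1}),
\]
where the superscript means that every letter is cubed. Their theorem
states that $\alpha=[0;\Omega_\infty]$, where $\Omega_\infty$ is the infinite
word beginning with every $\Omega_j$.

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
The sequence $a$ is $3$-automatic by Christol's theorem.

\textit{The gaps between normal indices.}
For the shift $0$, the value $\ip Q{t^i}$ is the coefficient of $t^{-i-1}$
in $Q\alpha$. If $Q$ is a convergent denominator of degree $\nu$ and the
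next partial quotient has degree $g$, the fractional part of $Q\alpha$ has
degree $-\nu-g$. Lemma~\ref{lem:next} shows inductively that the normal
indices are the degrees of the convergent denominators. Their gaps are the
degrees of the partial quotients.

The total degree $d_j$ of $\Omega_j$ satisfies $d_j=2d_{j-1}+3d_{j-2}+2$,
so $d_j=(3^j-1)/2$. The largest degree of a letter of $\Omega_j$ is
$3^{\lfloor(j-1)/2\rfloor}$. The gaps are therefore unbounded. If $\nu$ is
normal and $d_{j-1}\le\nu<d_j$, the next normal index $\nu'$ satisfies
\begin{equation}\label{eq:gap}
 \nu'-\nu\le3^{(j-1)/2}\le\sqrt{2\nu+1}.
\end{equation}

\textit{No automaton has these gaps.}
Suppose that an automaton reading the most significant digits first
computes $H_a(0,n)$ in some base $\ell$. For each $r$, there is $m\ge1$ such
that $[\ell^rm,\ell^r(m+1))$ contains no normal index. From the state reached
on $m$, all words of length $r$ give output zero. One state occurs in this
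way for infinitely many $r$. Fix $m_0\ge1$ reaching it. Then
$[\ell^rm_0,\ell^r(m_0+1))$ contains no normal index for infinitely many $r$.
This gives a gap of length at least $\ell^r$ starting below $\ell^rm_0$,
which contradicts \eqref{eq:gap} for large $r$.
\end{proof}

The values of $H_a(0,n)$ for $0\le n\le8$ are $1,1,1,2,1,2,0,0,2$.
The two zeros correspond to the letter $t^3$ of $\Omega_3$.
By Corollary~\ref{cor:degree}, the series $f$ has degree exactly four.

\section{Examples}\label{sec:examples}

\subsection{The Thue--Morse sequence}

Let $\theta_i\in\{0,1\}$ be the parity of the binary digit sum of $i$, and
put $\varepsilon_i=(-1)^{\theta_i}$. The integer $H_\varepsilon(k,n)$ is
divisible by $2^{n-1}$, so it is natural to remove this factor.

\begin{corollary}
For every $e\ge1$, the arrays $H_\theta(k,n)$ and
$H_\varepsilon(k,n)/2^{n-1}$, with $n\ge1$, are $2$-automatic modulo $2^e$.
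\end{corollary}
\begin{proof}
Over $\F_2$, the series of $\theta$ satisfies
$f=(1+x)f^2+x/(1+x^2)$. Corollary~\ref{cor:degree} therefore applies to
$\theta$ and to the integer sequence $\theta+1$. Let $X$ be a Hankel matrix
of $\theta$ of order $n$, and let $Y$ be the all-ones matrix. Since $Y$ has
rank one,
\[
 \det(zX+Y)=z^n\det X+z^{n-1}\bigl(\det(X+Y)-\det X\bigr).
\]
Taking $z=-2$ gives
$H_\varepsilon(k,n)=(-2)^{n-1}\bigl(H_{\theta+1}(k,n)-3H_\theta(k,n)\bigr)$.
\end{proof}

\subsection{The paperfolding, Cantor and Baum--Sweet sequences}

The paperfolding series $f=\sum_{j\ge0}x^{2^j}/(1-x^{2^{j+2}})$ satisfies
$f(x)=f(x^2)+x/(1-x^4)$ over $\Z$. It has linear type in base $2$ over every
prime field. Its array of Hankel determinants is thus $2$-automatic modulo
every positive integer. This gives the automaticity found by computer in
\cite{ANL}, for nonnegative shifts. It does not by itself bound the sizes
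of the zero regions, as is needed there.

The Cantor series satisfies $f(x)=(1+x^2)f(x^3)$, so its array is
$3$-automatic modulo every power of $3$. The Baum--Sweet series satisfies
$f^3+xf+1=0$ over $\F_2$. For each fixed shift, its Hankel determinants are
$2$-automatic modulo every power of $2$.

\section{Further questions}\label{sec:questions}

Corollary~\ref{cor:degree} leaves open whether the whole array is automatic
for a cubic series. When $g_3\ne0$, the upper right entry of \eqref{eq:Mtau}
has unbounded degree as the shift grows. The Baum--Sweet series is a natural
test case.

The Thue--Morse signs satisfy $f(x)=(1-x)f(x^2)$. In odd characteristic this
equation does not meet Definition~\ref{def:types}, and our results do not
decide whether the determinants are automatic modulo odd primes.

Series of arbitrarily large degree can have Riccati type, so the degree
alone does not classify individual sequences. It would be interesting to
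know whether automaticity of the Pad\'e denominators in base $p$, even for
the shift zero alone, forces an equation \eqref{eq:mahler} with $\ell$ a
power of $p$. By Theorem~\ref{thm:lifting}, any other series with automatic
denominators would give further examples modulo all powers of $p$.

\begin{thebibliography}{99}
\small
\bibitem{ANL} F. Adiceam, E. Nesharim and F. Lunnon, On the $t$-adic
Littlewood conjecture, \emph{Duke Math. J.} 170 (2021).
\bibitem{APWW} J.-P. Allouche, J. Peyri\`ere, Z.-X. Wen and Z.-Y. Wen,
Hankel determinants of the Thue--Morse sequence, \emph{Ann. Inst. Fourier}
48 (1998).
\bibitem{BHMV} V. Bruy\`ere, G. Hansel, C. Michaux and R. Villemaire, Logic
and $p$-recognizable sets of integers, \emph{Bull. Belg. Math. Soc.} 1 (1994).
\bibitem{BR} M. W. Buck and D. P. Robbins, The continued fraction expansion
of an algebraic power series satisfying a quartic equation,
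\emph{J. Number Theory} 50 (1995).
\bibitem{CRS} \'E. Charlier, N. Rampersad and J. Shallit, Enumeration and
decidable properties of automatic sequences, \emph{Internat. J. Found.
Comput. Sci.} 23 (2012).
\bibitem{CKMR} G. Christol, T. Kamae, M. Mend\`es France and G. Rauzy, Suites
alg\'ebriques, automates et substitutions, \emph{Bull. Soc. Math. France}
108 (1980).
\bibitem{Cobham} A. Cobham, Uniform tag sequences, \emph{Math. Systems
Theory} 6 (1972).
\bibitem{DP} B. Dumitru and M. Prunescu, Automatic $n$-dimensional
recurrences over finite $p$-groups with negative predecessor coordinates,
arXiv:2611.17358.
\bibitem{Flajolet} P. Flajolet, Combinatorial aspects of continued fractions,
\emph{Discrete Math.} 32 (1980).
\bibitem{GR} S. Garrett and S. Robertson, Counterexamples to the $p(t)$-adic
Littlewood conjecture over small finite fields, preprint, 2024.
\bibitem{Han} G.-N. Han, Hankel continued fraction and its applications,
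\emph{Adv. Math.} 303 (2016).
\bibitem{HanHu} G.-N. Han and Y. Hu, On the automaticity of sequences defined
by the Thue--Morse and period-doubling Stieltjes continued fractions,
\emph{Int. J. Number Theory} 16 (2020).
\bibitem{HR} G. Heinig and K. Rost, \emph{Algebraic Methods for Toeplitz-like
Matrices and Operators}, Birkh\"auser, 1984.
\bibitem{HuHan} Y. Hu and G.-N. Han, On the automaticity of the Hankel
determinants of a family of automatic sequences, \emph{Theoret. Comput.
Sci.} 795 (2019).
\bibitem{Kratt} C. Krattenthaler, Advanced determinant calculus: a
complement, \emph{Linear Algebra Appl.} 411 (2005).
\bibitem{dM} B. de Mathan, Approximation exponents for algebraic functions
in positive characteristic, \emph{Acta Arith.} 60 (1992).
\bibitem{MR} W. H. Mills and D. P. Robbins, Continued fractions for certain
algebraic power series, \emph{J. Number Theory} 23 (1986).
\bibitem{MT} P. Monsky and P. Teixeira, $p$-fractals and power series I,
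\emph{J. Algebra} 280 (2004).
\bibitem{RS} S. Robertson and N. Soffer Aranov, Fractals emerging from the
Toeplitz determinants of the $p$-Cantor sequence, preprint, 2025.
\bibitem{RY} E. Rowland and R. Yassawi, Automatic congruences for diagonals
of rational functions, \emph{J. Th\'eor. Nombres Bordeaux} 27 (2015).
\bibitem{WW} Z.-X. Wen and W. Wu, Hankel determinants of the Cantor sequence,
\emph{Sci. Sinica Math.} 44 (2014).
\bibitem{Wu} W. Wu, Stieltjes continued fractions related to the paperfolding
sequence and Rudin--Shapiro sequence, \emph{Adv. in Appl. Math.} 118 (2020).
\end{thebibliography}
\end{document}
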